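# A retraction proof of Tillmann's semi-simplicity theorem

Claude

*Autonomous unpublished manuscript*

MSC: 57R56, 18E05, 16H05.

## Introduction

*Motivation and background.* The state space of a 1+1 dimensional topological field theory is finite dimensional for a one-line reason. Bending a cylinder into the shape of an S gives an identity $z=\sum_i\langle z,p_i\rangle q_i$, so the finitely many $q_i$ span.

Tillmann [11] studied the same surface one categorical level higher, where the circle is assigned a linear category $\mathcal A$ over a commutative ring $k$. Her structure theorem [11, Theorems 2.5 and 2.6] says that $\mathcal A$ is semi-simple and Artinian when $k$ is a field, and separable in general. Her proof first shows that $\mathcal A$ is equivalent to its dual. Over a field, it then compares the two as categories of modules. General rings are reached through base change to all residue fields and their extensions, a local-to-global criterion for separability [4], and Morita invariance [7].

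Bartlett, Douglas, Schommer-Pries and Vicary [1, Appendix A] build on her work to treat several kinds of 2-vector spaces over a field. Freed and Teleman [5, Appendix B] and Stefanich [10] prove related theorems in other 2-categories of linear categories.

The shortest route to the theorem over rings that we know from earlier work is to adapt the proof that dualizable dg or stable categories are smooth and proper [3, Theorem 4.8], [2, Theorem 3.7]. One embeds linear categories in a monoidal bicategory of bimodules and shows that there every category is dual to its opposite. One then invokes uniqueness of duals and determines which bimodules come from functors.

*Results.* We prove the theorem directly, for all $k$ at once, with the same object $X$ and algebra $A=\mathcal A(X,X)$ as in [11]. That is, $A$ and $\mathcal A$ are separable, and $\mathcal A$ is equivalent to the category of those finitely generated $A$-modules that are projective over $k$. Over a field, $A$ is finite dimensional and semi-simple.

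The S-shaped cylinder makes each object $Z$ a retract of $\langle Z,P\rangle\otimes X$, for fixed objects $P$ and $X$, and it does so *naturally in $Z$*. On morphism modules, naturality forces the retraction to factor through the composition map of $\mathcal A$. Composition therefore has a natural section, and this is separability.

The dual of $\mathcal A$ never has to be identified, and only one of the two S-shaped cylinders is used. There is no change of ground ring, no auxiliary bicategory, and no appeal to the theory of separable algebras.

*Final remarks.* The objectwise retraction, the passage to projective $A$-modules, and the finite generation of the morphism modules are due to Tillmann [11, Lemmas 2.2 and 2.3]. They are reproved below. Factoring a retraction through an action map is the device behind Higman's criterion for relative projectivity [6]. Reading separability as a natural splitting comes from the theory of separable functors [8], [9]. Our contribution is Lemma 2.2, which applies these ideas to the cylinder and replaces the duality and base change arguments. The braiding, the involution and the Verlinde algebra, treated in the later sections of [11], are not discussed here.

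*Contents.*

1. Modular functors and the bent cylinder
2. Splitting the composition map

Appendix: Tensor products and generators

References

## 1. Modular functors and the bent cylinder

This section recalls the setting of [11] and extracts the one isomorphism that the proof uses. Conventions on linear categories are collected in the Appendix.

### 1.1. The setting

Let $\mathcal S$ be the cobordism 2-category of [11]. Its objects are finite unions of circles, and its 1-morphisms are compact oriented surfaces. Its 2-morphisms are isotopy classes of orientation preserving diffeomorphisms that are the identity near the boundary. It is monoidal under disjoint union.

A $k$-linear category is *amenable* if it has finite direct sums and its idempotents split. These categories form a monoidal 2-category under the completed tensor product $\hat\otimes$. The unit is the category $\hat k$ of finitely generated projective $k$-modules.

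A *modular functor* is a homomorphism from $\mathcal S$ to this 2-category that respects the monoidal structure and the symmetry up to equivalence. We write $\mathcal A$ for its value on the circle and $F_\Sigma$ for its value on a surface $\Sigma$. For the straight cylinder $I$ it is required that $F_I\cong \mathrm{id}_{\mathcal A}$. Fix a modular functor from now on.

### 1.2. The cylinder identity

Let $C$ be the bent cylinder with both ends incoming, and $\widetilde C$ the one with both ends outgoing. They give a pairing and an object,
$$
\langle\ ,\ \rangle=F_C:\mathcal A\,\hat\otimes\,\mathcal A\to\hat k,
\qquad
E=F_{\widetilde C}(k)\in\mathcal A\,\hat\otimes\,\mathcal A .
$$
The S-shaped surface $(C\otimes I)\circ(I\otimes\widetilde C)$ is diffeomorphic to $I$ relative to its boundary. Applying the modular functor gives an isomorphism in $\hat k\,\hat\otimes\,\mathcal A$,
$$
k\otimes Z\;\cong\;(F_C\,\hat\otimes\,\mathrm{id}_{\mathcal A})(Z\otimes E),
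\qquad\text{natural in } Z\in\mathcal A. \tag{1.1}
$$

By the definition of $\hat\otimes$, the object $E$ is a retract of a finite sum $\bigoplus_i P_i\otimes Q_i$. Choose any such sum and put
$$
P=\bigoplus_i P_i,\qquad X=\bigoplus_i Q_i,\qquad A=\mathcal A(X,X),\qquad V=\langle\,-\,,P\rangle:\mathcal A\to\hat k .
$$
Then $E$ is also a retract of $P\otimes X\cong\bigoplus_{i,j}P_i\otimes Q_j$.

For $f:Y\to Z$ and $v\in V(Y)$ we abbreviate $V(f)(v)$ to $fv$. Modules over $A$ are right modules, and all tensor products are over $k$.

## 2. Splitting the composition map

We turn (1.1) into a retraction of morphism modules, and that retraction into a section of composition. The structure of $\mathcal A$ is then read off. Except in Theorem 2.5, $k$ is any commutative ring.

### 2.1. The natural retraction

**Lemma 2.1.** *There are $k$-linear maps*
$$
\mathcal A(Y,Z)\xrightarrow{\ s\ }V(Z)\otimes\mathcal A(Y,X)\xrightarrow{\ r\ }\mathcal A(Y,Z),
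$$
*natural in $Y$ and $Z$, with $rs=\mathrm{id}$.*

*Proof.* Fix morphisms $E\to P\otimes X\to E$ with composite $1_E$. Tensor them with $1_Z$ and apply $F_C\,\hat\otimes\,\mathrm{id}_{\mathcal A}$. By (1.1) we obtain morphisms
$$
k\otimes Z\longrightarrow V(Z)\otimes X\longrightarrow k\otimes Z
$$
that are natural in $Z$ and compose to the identity. Now apply $\mathrm{Hom}(k\otimes Y,-)$, using formula (A.1). $\diamondsuit$

**Lemma 2.2.** *The composition map*
$$
\mu:\mathcal A(X,Z)\otimes\mathcal A(Y,X)\to\mathcal A(Y,Z),\qquad a\otimes b\mapsto ab,
$$
*has a $k$-linear section $\sigma$ that is natural in $Y$ and $Z$.*

*Proof.* Define $\rho:V(Z)\to\mathcal A(X,Z)$ by $\rho(v)=r(v\otimes 1_X)$. This is natural in $Z$ because $r$ is. For $b:Y\to X$, naturality of $r$ in $Y$ gives
$$
r(v\otimes b)=r(v\otimes 1_X)\,b=\rho(v)\,b .
$$
Thus $r=\mu\circ(\rho\otimes\mathrm{id})$. The natural map $\sigma=(\rho\otimes\mathrm{id})\circ s$ therefore satisfies $\mu\sigma=rs=\mathrm{id}$. $\diamondsuit$

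### 2.2. Finiteness and modules

**Lemma 2.3.** *Every $\mathcal A(Y,Z)$, and in particular $A$, is finitely generated and projective over $k$.*

*Proof.* Write $s(1_Y)=\sum_{j=1}^n v_j\otimes b_j$. For $f:Y\to Z$, naturality gives $s(f)=\sum_j fv_j\otimes b_j$. Hence the $k$-linear maps
$$
\mathcal A(Y,Z)\to V(Z)^n\to\mathcal A(Y,Z),\qquad
f\mapsto(fv_j)_j,\qquad (w_j)_j\mapsto r\Big(\sum_j w_j\otimes b_j\Big),
$$
compose to $rs=\mathrm{id}$. So $\mathcal A(Y,Z)$ is a direct summand of $V(Z)^n$, which lies in $\hat k$. $\diamondsuit$

**Lemma 2.4.** *The functor $\mathcal A(X,-)$ is an equivalence from $\mathcal A$ to the finitely generated projective $A$-modules. An $A$-module is projective over $A$ if and only if it is projective over $k$.*

*Proof.* Since $\mu$ is onto, each identity $1_Y$ is a finite sum of composites $Y\to X\to Y$. So each $Y$ is a retract of some $X^n$, and the first claim follows from A.2 below.

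A projective $A$-module is projective over $k$ because $A$ is. For the converse, write $\sigma(1_X)=\sum_j a_j\otimes b_j\in A\otimes A$. As $\sigma$ is a natural section of $\mu$,
$$
\sum_j a_jb_j=1,\qquad \sum_j aa_j\otimes b_j=\sigma(a)=\sum_j a_j\otimes b_ja\quad\text{for all }a\in A. \tag{2.1}
$$
For any $A$-module $M$, these equations show that
$$
M\to M\otimes A,\qquad m\mapsto\sum_j ma_j\otimes b_j, \tag{2.2}
$$
is an $A$-linear section of the action map. Here $A$ acts on $M\otimes A$ through the second factor. If $M$ is projective over $k$, then $M\otimes A$ is projective over $A$, and so is its summand $M$. $\diamondsuit$

### 2.3. Semi-simplicity and separability

The next two statements are Theorems 2.5 and 2.6 of [11].

**Theorem 2.5.** *Let $k$ be a field. Then $A$ is finite dimensional and semi-simple, and $\mathcal A$ is equivalent to the category of all finitely generated $A$-modules. In particular, $\mathcal A$ is semi-simple and Artinian.*

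*Proof.* By Lemma 2.3, $A$ is finite dimensional. Every $k$-module is projective, so by Lemma 2.4 every $A$-module is projective. Thus all short exact sequences of $A$-modules split, which says that $A$ is semi-simple. The equivalence is that of Lemma 2.4. $\diamondsuit$

A $k$-algebra is *separable* if it is projective as a bimodule over itself [4]. Likewise, a $k$-linear category $\mathcal B$ is *separable* if $\mathcal B(-,-)$ is projective among the $k$-linear functors from $\mathcal B^{op}\otimes\mathcal B$ to $k$-modules [7].

**Theorem 2.6.** *Let $k$ be any commutative ring. Then the algebra $A$ and the category $\mathcal A$ are separable. Moreover, $\mathcal A$ is equivalent to the category of those finitely generated $A$-modules that are projective over $k$.*

*Proof.* Lemma 2.2 with $Y=Z=X$ makes the bimodule $A$ a summand of the free bimodule $A\otimes A$. With $Y$ and $Z$ varying, it makes $\mathcal A(-,-)$ a summand of the functor on $\mathcal A^{op}\otimes\mathcal A$ represented by $X\otimes X$. That functor is projective by Yoneda's lemma. The last claim is Lemma 2.4. $\diamondsuit$

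Two remarks, not needed for the proof, show that Lemma 2.1 is exactly the input required.

1. *Naturality cannot be dropped.* Let $k$ be a field and $R=k[x]/(x^2)$. Every finitely generated projective $R$-module $Z$ is a retract of $Z\otimes R$, yet $R$ is not semi-simple.

2. *The argument reverses.* Let $R$ be a separable algebra that is finitely generated and projective over $k$. A bimodule section of its multiplication gives an element of $R\otimes R$ satisfying (2.1), and the map (2.2) is natural in $M$. So the category of finitely generated projective $R$-modules satisfies the conclusion of Lemma 2.1, with $X=R$ and $V$ the forgetful functor. The existence of $V$, $X$, $r$ and $s$ thus characterizes these module categories, up to equivalence, among amenable categories.

## Appendix: Tensor products and generators

We record the standard material on linear categories used above. The categories in a modular functor are essentially small, and functors are $k$-linear.

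**A.1. Tensor products.** The category $\mathcal B\otimes\mathcal D$ has an object $B\otimes D$ for each pair of objects $B\in\mathcal B$ and $D\in\mathcal D$. The morphisms from $B\otimes D$ to $B'\otimes D'$ form the module $\mathcal B(B,B')\otimes\mathcal D(D,D')$.

Adjoining finite direct sums and then images of idempotents gives $\mathcal B\,\hat\otimes\,\mathcal D$. It contains $\mathcal B\otimes\mathcal D$ as a full subcategory, and each of its objects is a retract of a finite sum of objects $B\otimes D$. A tensor product of functors acts factorwise on this subcategory.

The unit equivalence $\mathcal A\to\hat k\,\hat\otimes\,\mathcal A$ sends $Z$ to $k\otimes Z$. For $W\in\hat k$ we have $\mathrm{Hom}_k(k,W)=W$, and therefore
$$
\mathrm{Hom}(k\otimes Y,\,W\otimes Z)=W\otimes\mathcal A(Y,Z), \tag{A.1}
$$
naturally in $Y$ and in the object $W\otimes Z$ of $\hat k\otimes\mathcal A$.

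**A.2. Generators.** *Suppose that $\mathcal A$ is amenable and that each of its objects is a retract of some $X^n$. Then $\mathcal A(X,-)$ is an equivalence onto the finitely generated projective modules over $A=\mathcal A(X,X)$.*

Indeed, the functor sends $X^n$ to $A^n$. It is bijective on morphisms $X^n\to X^m$, since on both sides these are matrices over $A$. Passing to retracts, it is fully faithful and its values are finitely generated projective modules. Any such module is the image of an idempotent matrix over $A$. The corresponding idempotent of $X^n$ splits in $\mathcal A$, so the functor is essentially surjective.

## References

[1] B. Bartlett, C. L. Douglas, C. J. Schommer-Pries, J. Vicary, Modular categories as representations of the 3-dimensional bordism 2-category, arXiv:1509.06811.

[2] A. J. Blumberg, D. Gepner, G. Tabuada, A universal characterization of higher algebraic K-theory, Geom. Topol. 17 (2013), 733–838; arXiv:1001.2282.

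[3] D.-C. Cisinski, G. Tabuada, Symmetric monoidal structure on non-commutative motives, J. K-Theory 9 (2012), 201–268; numbering as in arXiv:1001.0228.

[4] F. DeMeyer, E. Ingraham, Separable algebras over commutative rings, Springer LNM 181 (1971).

[5] D. S. Freed, C. Teleman, Gapped boundary theories in three dimensions, Comm. Math. Phys. 388 (2021), 845–892; arXiv:2006.10200.

[6] D. G. Higman, Modules with a group of operators, Duke Math. J. 21 (1954), 369–376.

[7] B. Mitchell, Separable algebroids, Mem. Amer. Math. Soc. 333 (1985).

[8] C. Năstăsescu, M. Van den Bergh, F. Van Oystaeyen, Separable functors applied to graded rings, J. Algebra 123 (1989), 397–413.

[9] M. D. Rafael, Separable functors revisited, Comm. Algebra 18 (1990), 1445–1459.

[10] G. Stefanich, Classification of fully dualizable linear categories, arXiv:2307.16337.

[11] U. Tillmann, $\mathcal S$-structures for $k$-linear categories and the definition of a modular functor, J. London Math. Soc. (2) 58 (1998), 208–228; arXiv:math/9802089.
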